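\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\newtheorem{thm}{}[section]

\title{A linear bound on the chromatic number that forces\\ a cycle with exactly $k$ chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that for every $k\ge 1$, a triangle-free graph with chromatic number more than $30k$ has a cycle with
exactly $k$ chords. More generally, chromatic number more than $30k\tau$ suffices if the neighbourhood of every vertex is
$\tau$-colourable. Thus, for each fixed clique number, the chromatic number needed is polynomial in $k$.
Aboulker and Bousquet conjectured that some bound exists, and Lee, Letzter and Pokrovskiy proved this for
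$k\ge 10^{14}$, by a method that gives no polynomial bound. Our result covers every $k$.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $\chi(G)$ for the chromatic number of $G$, and $\omega(G)$ for
the size of its largest clique. For $X\subseteq V(G)$, $G[X]$ is the subgraph induced on $X$, and $\chi(X)$ means $\chi(G[X])$.
The set of neighbours of a vertex $v$ is $N(v)$, and $G$ is {\em locally $\tau$-colourable} if $\chi(N(v))\le \tau$ for
every vertex $v$. A {\em chord} of a path or cycle $Q$ of $G$ is an edge of $G$ that has both ends in $V(Q)$ and is not an edge of $Q$.

Gy\'arf\'as~\cite{gyarfas} showed that a triangle-free graph must contain a $k$-vertex induced path once its chromatic
number exceeds a linear function of $k$. Large chromatic number does not force a cycle of any given length, because the
girth might be large too; but we can hope to prescribe the number of chords. Aboulker and Bousquet~\cite{ab} proposed
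the following (it is also conjecture 12.15 of the survey~\cite{survey}).

\begin{thm}\label{conj}
{\bf Conjecture:} For all $k,\kappa\ge 1$ there exists $c$ such that every graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$
has a cycle with exactly $k$ chords.
\end{thm}
The case $k=1$ follows from a structure theorem of Trotignon and Vu\v{s}kovi\'c~\cite{tv}, and the cases $k=2,3$ were
proved in~\cite{ab}. Bousquet and Thomass\'e (see~\cite{llp}) handled triangle-free graphs when $k$ has the form $\ell(\ell-2)$.
The closest earlier work is the following theorem of Lee, Letzter and Pokrovskiy~\cite{llp}.

\begin{thm}\label{llp}
The statement of \ref{conj} is true when $k\ge 10^{14}$, and when $k=\ell(\ell-2)$ for some integer $\ell\ge 3$.
\end{thm}
Their proof passes through a hierarchy of Ramsey-type constants, and halves the chromatic number many times. It gives no
polynomial bound in $k$, even for triangle-free graphs.

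Our subject is how $c$ depends on $k$. We will show that chords, like the vertices of an induced path, can be obtained at a
constant cost each.

\begin{thm}\label{main}
Let $k,\tau\ge 1$ be integers. Every locally $\tau$-colourable graph $G$ with $\chi(G)>30k\tau$ has a cycle with exactly $k$ chords.
\end{thm}
Triangle-free graphs are locally $1$-colourable, so a triangle-free graph with chromatic number $t$ has a cycle with
exactly $k$ chords for every positive integer $k<t/30$. For general graphs we obtain two bounds, one polynomial in $k$ and the other
linear in the clique number. Each of them implies \ref{conj} for every $k$.

\begin{thm}\label{cor}
Let $k\ge 1$, and let $G$ be a nonnull graph in which no cycle has exactly $k$ chords. Then
$$\chi(G)\le (30k)^{\omega(G)-1}\qquad\mbox{and}\qquad \chi(G)\le (30k)^{2+\sqrt{2k}}\,\omega(G).$$
\end{thm}

The main idea is taken from the work of Scott and Seymour~\cite{rainbow} on rainbow induced paths. They grade a graph
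according to which induced paths reach each vertex, pass to a subset meeting each class of the grading in a stable set, and apply the
Gallai-Roy theorem to that subset. We do this with a grading that comes from running Gy\'arf\'as' path argument in all
directions at once. It yields one chord while reducing the chromatic number only by an additive amount.
At the end we close a path into a cycle through the levels of a breadth-first search, a standard device that is also used
in~\cite{ab,llp}; but we only need to do so once.

Section 2 contains the proofs, and section 3 describes what they leave undecided.

\section{The proof}

The only outside result we use is the theorem of Gallai~\cite{gallai} and Roy~\cite{roy}:

\begin{thm}\label{gr}
If $\chi(G)>m$, then every orientation of $G$ has a directed path with $m+1$ vertices.
\end{thm}

A set $C\subseteq V(G)$ is {\em connected} if it is nonempty and $G[C]$ is connected, and we identify components with their
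vertex sets. Two sets of vertices (or two subgraphs) are {\em anticomplete} if they are disjoint and no edge joins them. A path $P$
{\em leads to} a connected set $C$ if $V(P)\cap C=\emptyset$, the last vertex of $P$ has a neighbour in $C$, and no other
vertex of $P$ has one.

\begin{thm}\label{walk}
Let $P$ be an induced path that leads to $C$, and let $D\subseteq C$ be connected. Then $P$ is an initial subpath of an induced
path $P'$ that leads to $D$, where $V(P')\setminus V(P)\subseteq C$.
\end{thm}
\Proof Let $h$ be the last vertex of $P$, and take a shortest path from $h$ to $D$ in $G[C\cup\{h\}]$. Append its interior
to $P$. Since the other vertices of $P$ have no neighbours in $C$, the resulting path is as required. This proves \ref{walk}.~\bbox

An {\em $m$-ladder} in $G$ consists of an induced path with vertices $h_0,\ldots,h_n$ in order, and a path (not necessarily induced)
with vertices $v_1,\ldots,v_m$ in order, such that
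\begin{itemize}
\item the two paths are vertex-disjoint, and each $v_t$ has a neighbour in $\{h_0,\ldots,h_n\}$; and
\item if $a_t$ denotes the least $i$ such that $v_t$ is adjacent to $h_i$, then $a_{t+1}\ge a_t+2$ for $1\le t<m$.
\end{itemize}
There may be any number of further edges between the two paths. We call $h_0$ the {\em start} of the ladder, and $h_n$ its {\em finish}.

Following~\cite{rainbow}, by a {\em $\tau$-colourable grading} of a set $W\subseteq V(G)$ we mean a partition of $W$ into a sequence of sets,
each of chromatic number at most $\tau$. We use a grading to find a ladder.

\begin{thm}\label{getladder}
Let $c\ge 0$ and $m,\tau\ge 1$ be integers, and let $G$ be locally $\tau$-colourable. Let $C$ be a connected set with
$\chi(C)>c+3m\tau$, and let $y\notin C$ have a neighbour in $C$. Then there is an $m$-ladder with start $y$ and all other vertices in $C$, and a
connected set $D\subseteq C$ disjoint from the ladder, such that $\chi(D)>c$, the finish of the ladder has a neighbour in $D$, and
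no other vertex of the ladder has one.
\end{thm}
\Proof Let $c'=c+m\tau$. We construct a rooted tree. Each of its nodes $\alpha$ is a pair $(P_\alpha,R_\alpha)$, where
$R_\alpha\subseteq C$ is connected, $\chi(R_\alpha)>c'$, and $P_\alpha$ is an induced path of $G[C\cup\{y\}]$ that has first vertex $y$ and leads to $R_\alpha$.
The root consists of the one-vertex path $y$ and the set $C$.

Given a node $\alpha$, let $U_\alpha$ be the set of neighbours in $R_\alpha$ of the last vertex of $P_\alpha$. Thus
$U_\alpha\ne\emptyset$ and $\chi(U_\alpha)\le \tau$. Let $R$ be a component of $G[R_\alpha\setminus U_\alpha]$. If $\chi(R)\le c'$, call $R$ a
{\em remnant} at $\alpha$. Otherwise choose $h\in U_\alpha$ with a neighbour in $R$ (this is possible since $R_\alpha$ is connected), and
give $\alpha$ the child $(P,R)$, where $P$ is obtained by appending $h$ to $P_\alpha$. Then $P$ is induced and leads to $R$, as required.
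The construction terminates because the sets $R_\alpha$ shrink. The sets $U_\alpha$ and the remnants form a partition of $C$.

\step{1}{Any two remnants are anticomplete. If $\alpha,\beta$ are distinct nodes and neither is an ancestor of the other,
then $U_\alpha,U_\beta$ are anticomplete.}
Regard each remnant at a node as an extra child of that node. In both assertions, the two sets lie in different components of
$G[R_\gamma\setminus U_\gamma]$, where $\gamma$ is the last common ancestor. This proves (1).

\bigskip

Let $W$ be the union of all the sets $U_\alpha$. By (1), $\chi(C\setminus W)\le c'$, and so $\chi(W)>2m\tau$.
For $i\ge 0$, let $W_i$ be the union of the sets $U_\alpha$ such that $P_\alpha$ has length $i$. By (1) again,
$(W_0,W_1,\ldots)$ is a $\tau$-colourable grading of $W$.

\step{2}{There is a path with vertices $v_1,\ldots,v_{m+1}$ in order, and integers $a_1,\ldots,a_{m+1}$, such that
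$v_t\in W_{a_t}$ for $1\le t\le m+1$, and $a_{t+1}\ge a_t+2$ for $1\le t\le m$.}
Colour each $G[W_i]$ with the colours $1,\ldots,\tau$, and classify each vertex of $W_i$ by its colour and the parity of $i$.
This partitions $W$ into $2\tau$ sets, and one of them, say $A$, satisfies $\chi(A)>m$. Each edge of $G[A]$ joins $W_i$ and $W_j$ for
some $i,j$ with $j\ge i+2$; direct it towards its end in $W_j$. Now the claim follows from \ref{gr}. This proves (2).

\bigskip

For $1\le t\le m+1$, let $\alpha_t$ be the node with $v_t\in U_{\alpha_t}$. By (1), $\alpha_t$ is a proper ancestor of $\alpha_{t+1}$ for
$1\le t\le m$. Let $\alpha_{m+1}=(P,R)$, and let $P$ have vertices $y=h_0,h_1,\ldots,h_{a_{m+1}}$ in order. For each $t$, the path $P_{\alpha_t}$ has
vertices $h_0,\ldots,h_{a_t}$, and so $v_t$ is different from all of these, and is adjacent to $h_{a_t}$ and to none of the others.

\step{3}{For $1\le t\le m$, $v_t\notin V(P)\cup R$.}
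Since $R\subseteq R_{\alpha_t}\setminus U_{\alpha_t}$, it follows that $v_t\notin R$. If $v_t\in V(P)$, then $v_t=h_{a_t+1}$, because $P$ is induced.
But $v_{t+1}$ is adjacent to $v_t$, and is not adjacent to $h_{a_t+1}$ since $a_t+1<a_{t+1}$, a contradiction. This proves (3).

\bigskip

The set of vertices of $R$ with no neighbour in $\{v_1,\ldots,v_m\}$ has chromatic number more than $c'-m\tau=c$, and so it includes a
connected set $D$ with $\chi(D)>c$. By \ref{walk}, we can extend $P$ through $R$ to an induced path $P'$ that leads to $D$. By (3),
$P'$ contains none of $v_1,\ldots,v_m$. So $P'$ and $v_1,\ldots,v_m$ form an $m$-ladder with the desired properties.
This proves \ref{getladder}.~\bbox

Let $y,z\in X\subseteq V(G)$ be distinct. We say that $X$ is a {\em $(y,z)$-bead} if
\begin{itemize}
\item some path of $G[X]$ between $y$ and $z$ has exactly one chord; and
\item every vertex of $X$ lies in an induced path of $G[X]$ between $y$ and $z$.
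\end{itemize}
The second condition will let us control the edges between a bead and the vertex that closes our cycle.

\begin{thm}\label{getbead}
The vertex set of every $5$-ladder with start $y$ and finish $z$ includes a $(y,z)$-bead.
\end{thm}
\Proof We use the notation in the definition of a ladder, so $y=h_0$ and $z=h_n$. For $1\le t\le 4$, let $E_t$ be the induced
path with vertices $h_0,\ldots,h_{a_t},v_t$, and let
$$Z_t=\{v_{t+1},\ldots,v_5\}\cup\{h_i:a_t+2\le i\le n\}.$$
Then $Z_t$ is anticomplete to $\{h_0,\ldots,h_{a_t}\}$. Also $Z_t\cup\{v_t\}$ is connected, since $v_5$ is adjacent to $h_{a_5}\in Z_t$.
Choose an induced path $T_t$ of $G[Z_t\cup\{v_t\}]$ from $v_t$ to $z$. Then $E_t\cup T_t$ is an induced path from $y$ to $z$.

Let $X$ be the union of $\{h_0,\ldots,h_n\}$ and the vertex sets of these four paths. Then $X$ satisfies the second condition in the
definition of a bead. Suppose that it does not satisfy the first.

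\step{1}{Let $E$ be an induced path of $G[X]$ from $y$ to some vertex $v$, and let $R$ be an induced path of $G[X]$ with last vertex $z$,
disjoint from $E$ and anticomplete to $E\setminus v$. Then $v$ has at most one neighbour in $R$.}
Otherwise, let $x_1,x_2$ be the last two neighbours of $v$ in $R$, in this order. Follow $E$ to $v$, step to $x_1$, and follow $R$ to $z$.
The only chord of this path is $vx_2$, a contradiction. This proves (1).

\bigskip
Taking $E=E_t$, we deduce:

\step{2}{For $1\le t\le 4$, $v_t$ has at most one neighbour in any induced path of $G[X\cap Z_t]$ with last vertex $z$.}
Next we show:

\step{3}{For $t=1,2$, $v_t$ is adjacent to $h_{a_{t+2}}$.}
Let $R$ be the subpath of $E_{t+2}\cup T_{t+2}$ from $h_{a_{t+1}}$ to $z$, and let $E$ be the induced path obtained by appending
$v_{t+1}$ to $E_t$. The vertex $v_{t+1}$ has two neighbours in $R$, namely $h_{a_{t+1}}$ and $v_{t+2}$. By (1), $E_t$ is not anticomplete to $R$; and since
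$V(R)\subseteq Z_t$, it follows that $v_t$ has a neighbour $u\in V(R)$.

Suppose that $u\ne h_{a_{t+2}}$. Then we can choose $i$ with $a_{t+1}\le i<a_{t+2}$ such that $u\in\{h_i\}\cup V(T_{t+2})$. Let $S$ be an induced path
from $h_i$ to $v_{t+1}$ with interior in $\{h_{a_{t+1}},\ldots,h_i\}$. The latter set is anticomplete to $T_{t+2}$, because $i<a_{t+2}$. By (2) applied to $v_{t+1}$,
the only neighbour of $v_{t+1}$ in $T_{t+2}$ is $v_{t+2}$. Hence $S$ followed by $T_{t+2}$ is an induced path of $G[X\cap Z_t]$ with last vertex $z$. It
contains two neighbours of $v_t$, namely $u$ and $v_{t+1}$, contrary to (2). This proves (3).

\bigskip

By (2) and (3), $h_{a_4}$ is the only neighbour of $v_2$ among $h_{a_4},\ldots,h_n$. Let $S$ be an induced path from $h_{a_3}$ to $v_2$ with
interior in $\{h_{a_2},\ldots,h_{a_3}\}$. Since $a_4\ge a_3+2$, the path formed by $S$ followed by $h_{a_4},\ldots,h_n$ is induced, and its vertices
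belong to $X\cap Z_1$. It contains $v_2$ and $h_{a_3}$, and by (3) both are adjacent to $v_1$, contrary to (2).
This proves \ref{getbead}.~\bbox

We are ready for \ref{main}, which for convenience we state again.

\begin{thm}\label{main2}
Let $k,\tau\ge 1$ be integers. Every locally $\tau$-colourable graph $G$ with $\chi(G)>30k\tau$ has a cycle with exactly $k$ chords.
\end{thm}
\Proof We may assume that $G$ is connected. Fix a vertex, and for $j\ge 0$ let $L_j$ be the set of vertices at distance exactly $j$ from it.
Since $L_i,L_j$ are anticomplete when $|i-j|\ge 2$, there exists $j$ with $\chi(L_j)>15k\tau$; and $j\ge 2$, since $\chi(L_0),\chi(L_1)\le\tau$.
Let $C_0$ be a component of $G[L_j]$ with $\chi(C_0)>15k\tau$, and let $z_0\in L_{j-1}$ have a neighbour in $C_0$.

For $i=1,\ldots,k$ in turn, apply \ref{getladder} to $z_{i-1}$ and $C_{i-1}$, with $m=5$ and $c=15(k-i)\tau$, and apply \ref{getbead} to
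the resulting ladder. We obtain a vertex $z_i\in C_{i-1}$ and sets $X_i,C_i$ such that
\begin{itemize}
\item $X_i\subseteq C_{i-1}\cup\{z_{i-1}\}$ is a $(z_{i-1},z_i)$-bead;
\item $C_i\subseteq C_{i-1}\setminus X_i$ is connected, and $\chi(C_i)>15(k-i)\tau$; and
\item $z_i$ has a neighbour in $C_i$, and no other vertex of $X_i$ has one.
\end{itemize}
Choose $p\in L_{j-1}$ with a neighbour in $C_k$. Then $p\ne z_0$, since $z_0$ has no neighbour in $C_1$. Let $A$ be an induced path from $p$
to $z_0$ with interior in $L_0\cup\cdots\cup L_{j-2}$. Let $B$ be a shortest path in $G[C_k\cup\{z_k\}]$ from $z_k$ to $N(p)\cap C_k$,
and let $b$ be its last vertex.

Suppose that for $1\le i\le k$ we are given a path $Q_i$ of $G[X_i]$ from $z_{i-1}$ to $z_i$. Then the paths $A,Q_1,\ldots,Q_k,B$ and the edge $bp$
form a cycle, which we denote by $H(Q_1,\ldots,Q_k)$.

\step{1}{The chords of $H(Q_1,\ldots,Q_k)$ are the chords of $Q_1,\ldots,Q_k$, together with the edges between $p$ and
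$V(Q_i)\setminus\{z_{i-1}\}$ for $1\le i\le k$.}
These edges are chords, because the two neighbours of $p$ along the cycle belong to $V(A)$ and to $C_k$. Conversely, $A$ and $B$ are induced, and the interior of
$A$ is anticomplete to $C_0$. For $1\le i\le k$, the vertices that come after $z_i$ and before $p$ all belong to $C_i$, and so have no neighbours in
$X_i\setminus\{z_i\}$. Finally, $b$ is the only neighbour of $p$ in $V(B)\setminus\{z_k\}$. So there are no other chords. This proves (1).

\bigskip

Say $i\in\{1,\ldots,k\}$ is {\em touched} if $p$ has a neighbour in $X_i\setminus\{z_{i-1}\}$. Since $X_i$ is a bead, we may choose each $Q_i$ to be induced, and
to contain such a neighbour whenever $i$ is touched. Let $H=H(Q_1,\ldots,Q_k)$, and let $f$ be its number of chords. By (1), every chord of $H$ is incident with $p$,
and at most $f$ values of $i$ are touched.

If $f\ge k$, then $p$ has at least $k+2$ neighbours in the induced path $H\setminus p$. The subpath between the first and the
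$(k+2)$th of them forms, with $p$, a cycle with exactly $k$ chords.

If $f<k$, choose $k-f$ values of $i$ that are not touched, and for each of them replace $Q_i$ by a path of $G[X_i]$ from $z_{i-1}$ to $z_i$ with exactly one
chord. By (1), each replacement adds exactly one chord, and so the new cycle has exactly $k$ chords. This proves \ref{main2}.~\bbox

\noindent{\bf Proof of \ref{cor}.}\ \
Let $\lambda=30k$. No induced subgraph of $G$ has a cycle with exactly $k$ chords. The first bound is clear if $\omega(G)=1$, and follows
in general from \ref{main2} by induction on $\omega(G)$, since each neighbourhood has clique number less than $\omega(G)$.

For the second, choose $n\ge 4$ minimum with $n(n-3)/2\ge k$, and let $r=n(n-3)/2-k$. Since $(n-1)(n-4)/2\le k-1$, we have $0\le r\le n-3$, and
$$(n-3)^2\le (n-1)(n-4)+1<2k.$$
Let $J$ be obtained from $K_n$ by deleting $r$ edges all incident with one vertex. That vertex retains $s=n-1-r\ge 2$ neighbours, so $J$ has a
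Hamilton cycle, and this cycle has exactly $k$ chords. Consequently no induced subgraph of $G$ is isomorphic to $J$.
For a clique $K$, let $M(K)$ be the set of vertices outside $K$ that are adjacent to every vertex of $K$; thus $M(\emptyset)=V(G)$.

\step{1}{If $K$ is a clique with $|K|=s$, then $\chi(M(K))\le\lambda^r\omega(G)$.}
If $r=0$, then $M(K)=\emptyset$, since $G$ does not contain $J$. So we assume that $r\ge 1$ and $M(K)\ne\emptyset$. For $q\in M(K)$, let $M_q$ consist of $q$ and the vertices
of $M(K)$ nonadjacent to $q$. A clique of size $r$ in $M_q\setminus\{q\}$, together with $q$ and $K$, would induce $J$. Hence
$G[M_q]$ has clique number at most $r$, and $\chi(M_q)\le\lambda^{r}$ by the first bound. If $Q$ is a maximal clique of $G[M(K)]$, then the sets $M_q\;(q\in Q)$
have union $M(K)$. This proves (1).

\bigskip

We claim that $\chi(M(K))\le\lambda^{n-1-i}\omega(G)$ for every clique $K$ of size $i$, for $i=s,s-1,\ldots,0$. For $i=s$ this is (1). If $i<s$ and the
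claim holds for $i+1$, then $G[M(K)]$ is locally $\lambda^{n-2-i}\omega(G)$-colourable, and the claim for $i$ follows from \ref{main2}.
Taking $i=0$ gives $\chi(G)\le\lambda^{n-1}\omega(G)$, and $n-1<2+\sqrt{2k}$. This proves \ref{cor}.~\bbox

\section{Conclusion}

What is the least $c(k)$ such that every triangle-free graph with chromatic number more than $c(k)$ has a cycle with exactly $k$ chords?
By \ref{main}, $c(k)\le 30k$. In the other direction, Kim~\cite{kim} showed that there are $n$-vertex triangle-free graphs in which every stable set has
size $O(\sqrt{n\log n})$. These graphs have $n^{3/2+o(1)}$ edges at most, and chromatic number at least $n^{1/2-o(1)}$. A graph with fewer than $k$ edges has no cycle with
$k$ chords, so
$$k^{1/3-o(1)}\le c(k)\le 30k.$$
Thus $c(k)$ lies between two powers of $k$, but we have not determined the exponent. Nor have we found a bound that is polynomial
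in $k$ and $\omega(G)$ simultaneously; each bound in \ref{cor} is polynomial in only one of them.

Davies~\cite{davies} conjectured a strengthening of \ref{conj}, that every graph with bounded clique number and large enough chromatic number has
a vertex with many neighbours in some induced path. Our argument does not prove this. Such a vertex is one outcome of the proof of \ref{main2},
but in the other outcome some of the chords come from the beads.

Finally, one might try to use \ref{getladder} to show that a triangle-free graph with chromatic number $t$ has an induced cycle of length linear in $t$.
The difficulty is that the vertex $p$ may have neighbours all along the path that it closes. This is helpful when we are counting chords, but it
leaves only short induced cycles through $p$, and we have not been able to overcome it.

\begin{thebibliography}{99}
\bibitem{ab} P. Aboulker and N. Bousquet, ``Excluding cycles with a fixed number of chords'',
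{\em Discrete Applied Math.} 180 (2015), 11--24.
\bibitem{davies} J. Davies, ``Triangle-free graphs with large chromatic number and no induced wheel'', arXiv:2104.05907.
\bibitem{gallai} T. Gallai, ``On directed paths and circuits'', in {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)},
Academic Press, New York, 1968, 115--118.
\bibitem{gyarfas} A. Gy\'arf\'as, ``Problems from the world surrounding perfect graphs'', {\em Zastos. Mat.} 19 (1987), 413--441.
\bibitem{kim} J. H. Kim, ``The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$'',
{\em Random Structures and Algorithms} 7 (1995), 173--207.
\bibitem{llp} J. Lee, S. Letzter and A. Pokrovskiy, ``Chi-boundedness of graphs containing no cycles with $k$ chords'', arXiv:2208.14860.
\bibitem{roy} B. Roy, ``Nombre chromatique et plus longs chemins d'un graphe'',
{\em Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle} 1 (1967), 129--132.
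\bibitem{rainbow} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. IX. Rainbow paths'',
{\em Electronic J. Combinatorics} 24 (2017).
\bibitem{survey} A. Scott and P. Seymour, ``A survey of $\chi$-boundedness'', {\em J. Graph Theory} 95 (2020), 473--504.
\bibitem{tv} N. Trotignon and K. Vu\v{s}kovi\'c, ``A structure theorem for graphs with no cycle with a unique chord and its consequences'',
{\em J. Graph Theory} 63 (2010), 31--67.
\end{thebibliography}

\end{document}
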